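# A convergent full-memory algorithm for Lyapunov exponents of fractional-order systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper presents a routine, `FO_LE_mem`, for the Lyapunov exponents of commensurate and non-commensurate Caputo systems, together with a convergence theory on the infinite time interval. The routine `FO_LE` restarts the Caputo derivative at each renormalization. Its output therefore depends on the renormalization step, and it can be positive for a stable linear system. The new routine orthonormalizes entire histories and has no renormalization parameter. With step $h$, it needs $O(\log^2(1/h))$ memory and operations per step, whatever the final time $T$. Under exponential separation, and given the Jacobian along the trajectory, its error is $O(h^p+h^\beta/T)$ uniformly in $T$, where $p$ is arbitrary and $\beta$ is the smallest order. A random forcing of size $h^p$ preserves this bound and makes every exponent converge without any separation, provided that the data reproduce the statistics of the trajectory. Exactly solvable examples, including equilibria of the Rabinovich–Fabrikant system, illustrate the results.

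## 1. Introduction

Lyapunov exponents (LEs) are the usual numerical evidence for chaos in fractional-order (FO) systems. The codes of [Danca & Kuznetsov, 2018; Danca, 2021] adapt the algorithm of [Benettin et al., 1980]. Their successor `FO_LE` [Danca, 2026] adds QR factorization and the quadratic LIL integrator. These codes start a new Caputo problem after each interval of length $h_{\rm norm}$. They thus solve an equation with a moving lower limit, which differs from the given equation. For scalar equations, [Khalid, 2026] shows that such resets change the growth rates and need not have a limit under refinement.

Memory-preserving methods exist. The method of [Li et al., 2023] retains the history of the variational equation during orthonormalization. The preprints [Fazzino, 2026a,b], which I know only by their titles, use the diffusive representation and an augmented system. No novelty is claimed here for these ideas. What is missing, to my knowledge, is a proof that any algorithm converges to the LEs of a Caputo system. Finite-interval error bounds do not give one, since their constants grow exponentially with time.

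For ordinary differential equations, QR error bounds rest on integral separation [Dieci & Van Vleck, 2005] or on steps that decrease with time [Noethen, 2021]. Renewal equations are treated in [Breda & Liessi, 2024]. Without separation, LEs can be discontinuous in the coefficients [Bochi, 2002]. Small random perturbations restore stability for matrix products [Ledrappier & Young, 1991] and for certain products of compact operators [Froyland et al., 2019]. That idea is used below, although the Caputo evolution is infinite-dimensional and not compact.

The main results are the following.

- **Theorem 1** gives an error bound of arbitrary order, uniform in time, under exponential separation.
- **Theorem 2** gives convergence of every exponent of the same routine, with no assumption of separation, simplicity or ergodicity.

All statements assume exact arithmetic. No numerical experiments are reported.

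## 2. Problem formulation and variational system

Consider the initial value problem, with fixed lower limit $0$,

$$
{}^C D_t^{\alpha_i}x_i=f_i(x),\qquad x(0)=x_0\in\mathbb R^n,\qquad 0<\alpha_i<1. \tag{1}
$$

Fix an integer $p\ge1$. Assume that $f\in C^{p+1}$ and that $x$ is bounded on $[0,\infty)$. Put

$$
\beta=\min_i\alpha_i,\qquad A(t)=Df(x(t)),\qquad \kappa(t)=\operatorname{diag}\big(t^{\alpha_i-1}/\Gamma(\alpha_i)\big).
$$

Kernels vanish for $t\le0$, and $K$ denotes convolution with $\kappa$. The linear response to a disturbance $\psi$ solves

$$
v=\psi+KAv. \tag{2}
$$

The fundamental matrix $\Phi$ corresponds to $\psi=I$.

Fix an $n\times k$ matrix $B$ of initial perturbations with $|B|\le1$. A *history* is a pair $(c,v)\in\mathbb C^k\oplus L^2(0,t;\mathbb C^n)$, with norms

$$
\|(c,v)\|_{\gamma,t}^2=|c|^2+\int_0^te^{-2\gamma s}|v(s)|^2ds,\qquad \gamma\ge0.
$$

Constants $C$ never depend on time or on the step size.

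**Lemma 1.** *The function $A$ is bounded and uniformly $\beta$-Hölder, and it has bounded continuous derivatives up to order $p$ on $[1,\infty)$. For $\gamma>0$, $v=\Phi Bc$ and $v^*(t)=\sup_{[0,t]}|v|$,*

$$
\begin{aligned}
v^*(t)&\le C_\gamma e^{\gamma t}\|(c,v)\|_{\gamma,t},\\
|v(t)-v(s)|&\le C(t-s)^\beta v^*(t) &&(0\le t-s\le1),\\
|v^{(r)}(t)|&\le Cv^*(t) &&(t\ge2,\ r\le p).
\end{aligned}\tag{3}
$$

*Proof.* The entries of $\kappa$ decrease on $(0,\infty)$, so $\int|\kappa(t-r)-\kappa(s-r)|\,dr\le C(t-s)^\beta$. This gives the Hölder bounds for $x$ and $v$.

The function $u=e^{-\gamma t}|v|$ satisfies $u\le|c|+b*u$, where $b=Ce^{-\gamma t}|\kappa|\in L^1$. Iteration gives $u\le C|c|+b^{*m}*u$. For $m\beta>1/2$ one has $b^{*m}\in L^2$, and the Cauchy–Schwarz inequality gives the first bound.

For $t\ge1$, the function $y(s)=x(t-1+s)$ solves $y=\psi+Kf(y)$, where $\psi$ contains $x_0$ and the integral over $[0,t-1]$. For $r\ge1$ and $0<s\le2$,

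$$
|s^r\psi^{(r)}(s)|\le Cs^r\int_s^\infty|\kappa^{(r)}|\le C_rs^\beta .
$$

The dilate $y_\rho=y(\rho\,\cdot)$ solves $y_\rho=\psi(\rho\,\cdot)+\operatorname{diag}(\rho^{\alpha_i})Kf(y_\rho)$ in $C[0,1]$. This equation is $C^p$ in $(\rho,y_\rho)$, and its linearization at $\rho=1$ has a uniformly bounded inverse. The implicit function theorem therefore bounds $x^{(r)}(t)=\partial_\rho^ry_\rho(1)|_{\rho=1}$ uniformly in $t$. The same argument for the linear equation gives the last bound in (3). ∎

The two theorems use only these properties of $A$, so they also apply to nonautonomous systems that have them.

### 2.1. QR factorization of histories

The matrix $\Phi(t)$ does not determine the future of the perturbations, but their histories do. Let $R(T)$ be the triangular factor of the $k$ histories. It is upper triangular with positive diagonal, and

$$
R(T)^*R(T)=I+\int_0^T(\Phi B)^*\Phi B\,dt.
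$$

The *finite-time LEs* are $\chi_i(T)=T^{-1}\log R_{ii}(T)\ge0$.

**Remark 1.** Their nonnegativity reflects the equation. If $v=\Phi c$ is integrable, Laplace transformation gives $s\hat v_i-c_i=s^{1-\alpha_i}\widehat{(Av)_i}$, and $s\to0^+$ gives $c=0$. Thus no nonzero solution decays exponentially, as shown in [Cong et al., 2014] for commensurate orders. Together with (3), this shows that $\limsup\chi_1(T)$ is the classical exponent of the first column of $\Phi B$, if that column is nonzero.

### 2.2. The asymptotic spectrum

Let $\mathcal A$ be the set of real matrix functions on $[0,\infty)$ whose supremum and $\beta$-Hölder constant are at most a fixed $a$. It is compact in the metric

$$
d(A,A')=\sup_t\frac{|A(t)-A'(t)|}{1+t}.
$$

Let $\theta A=A(\cdot+1)$. By compactness, every bounded trajectory has integer times $T_i\to\infty$ along which the empirical measures of $A,\theta A,\dots,\theta^{T_i-1}A$ converge to a $\theta$-invariant probability $\mu$. Call $\mu$ the *statistics* of the trajectory along $T_i$.

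For an interval $I$, let $G_I=(1-KA)^{-1}$ on $L^2(I)$, with the integration starting at the left end of $I$. Since $G_I-1$ is compact, the min–max singular values satisfy $s_k(G_I)\downarrow1$. Also $\|\wedge^kG_I\|=s_1\cdots s_k$.

**Proposition 1.** *Let $\mu$ be a $\theta$-invariant probability on $\mathcal A$. For $\mu$-almost every $A$:*

1. *The limits $\lambda_k(A)=\lim_{N\to\infty}N^{-1}\log s_k(G_{[0,N]})$ exist, and they decrease to $0$ as $k\to\infty$.*
2. *With $\Lambda_k=\lambda_1+\dots+\lambda_k$, one has $\log\|\wedge^kG_{[i,j]}\|\le(j-i)\Lambda_k(A)+o(N)$, uniformly in integers $0\le i<j\le N$.*
3. *If $\lambda_k>\lambda_{k+1}$, the $\psi\in L^2(0,\infty)$ whose response (2) satisfies $\limsup N^{-1}\log\|v\|_{L^2(0,N)}\le\lambda_{k+1}$ form a closed subspace of codimension $k$. Every other response has an exact growth rate among $\lambda_1,\dots,\lambda_k$.*

Thus the positive $\lambda_k$ are the growth rates of perturbations, counted with multiplicity. Write $\lambda_k(\mu)=\int\lambda_k\,d\mu$. For ergodic $\mu$ this is the almost sure value.

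*Proof.* Put $\phi(I)=\log\|\wedge^kG_I\|$. For $\gamma>0$, define $\phi_\gamma$ in the same way with the kernel $e^{-\gamma t}\kappa$, whose convolution operator $K_\gamma$ is bounded on the half-line. Conjugation by $e^{\gamma t}$ gives $|\phi(I)-\phi_\gamma(I)|\le k\gamma|I|$.

For consecutive intervals $I,J$, with $P$ denoting restriction,

$$
G_{I\cup J}=(1\oplus G_J)(1+P_JKAP_I)(G_I\oplus1).
$$

The same identity holds for $K_\gamma$. Adding an identity block does not change singular values that are all at least $1$. Hence $\tilde\phi=\phi_\gamma+k\log(1+a\|K_\gamma\|)$ is subadditive. By Kingman's subadditive ergodic theorem, $\tilde\phi([0,N])/N$ converges almost everywhere. Letting $\gamma\to0$ proves the existence of $\Lambda_k$.

Subadditivity also gives, for every integer $L\ge1$,

$$
\lambda_k(\mu)\le\gamma+\frac1{kL}\int\tilde\phi([0,L])\,d\mu .
$$

Let $k\to\infty$, then $L\to\infty$, then $\gamma\to0$. Since $s_k\to1$, this completes (1).

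Next, cut $[i,j]$ into blocks of length $L$ and average over the $L$ possible offsets:

$$
\tilde\phi([i,j])\le\sum_{m=i}^{j-1}\frac{\tilde\phi([m,m+L])}{L}+CL.
$$

By Birkhoff's theorem the sum is $(j-i)\bar\phi_L(A)+o(N)$, uniformly in $i,j\le N$, where $\bar\phi_L$ is the ergodic average. By Kingman's theorem, $\inf_L\bar\phi_L=\lim\tilde\phi([0,N])/N$. Letting $\gamma\to0$ gives (2).

Let $P_m$ be the projection onto $L^2(m-1,m)$, and put $S_m=(1-P_mKA)^{-1}$. Since $P_mKAP_{m'}=0$ for $m<m'$,

$$
S_j\cdots S_{i+1}=(1-P_{[i,j]}KA)^{-1}=(G_{[i,j]}\oplus1)(1+P_{[i,j]}KAP_{[0,i]}). \tag{4}
$$

In particular, $\|S_m\|\le Cm$ and $S_N\cdots S_1=G_{[0,N]}\oplus1$.

Now use the limit theorem of [Ruelle, 1982, §1]. It applies to products of Hilbert space operators with $\limsup m^{-1}\log\|S_m\|\le0$ whose first $k+1$ singular values have exponential rates $\lambda_i$, with $\lambda_k>\lambda_{k+1}$. It states that the vectors of upper growth rate at most $\lambda_{k+1}$ form a closed subspace of codimension $k$, and that all others have an exact rate among $\lambda_1,\dots,\lambda_k$. This is (3). ∎

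Call an operator $E$ *causal* if $P_mEP_{m'}=0$ for $m<m'$. The next lemma is a finite-window form of the classical stability of LEs under exponentially small perturbations.

**Lemma 2.** *Fix $k$ and $\sigma>0$. Let $E$ range over the causal operators on $L^2(0,N)$ with $\|E\|\le e^{-\sigma N}$. Outside a set of arbitrarily small $\mu$-measure, chosen independently of $\sigma$,*

$$
N^{-1}\log\|\wedge^k(1-KA-E)^{-1}\|\longrightarrow\Lambda_k(A)
$$

*uniformly in $A$ and $E$. Moreover, there is $C_0$, independent of $\sigma$, that bounds the left side for large $N$, uniformly over $E$ and all measurable $A$ with $|A|\le a$.*

*Proof.* Write $\Lambda=\Lambda_k(A)\ge0$. By (4) and Proposition 1(2),

$$
\|\wedge^k(S_j\cdots S_{i+1})\|\le D_Ne^{(j-i)\Lambda}\quad(0\le i\le j\le N),\qquad \log D_N=o(N).
$$

By Egorov's theorem, this estimate and the limit defining $\Lambda$ are uniform outside a set of small measure.

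Put $\tilde S_m=(1-P_m(KA+E))^{-1}$. A Neumann series gives $\|\wedge^k\tilde S_m-\wedge^kS_m\|\le\epsilon_N:=CN^{k+1}e^{-\sigma N}$. Causality gives $(1-KA-E)^{-1}=\tilde S_N\cdots\tilde S_1$. Expanding this product by the number $r$ of perturbed factors,

$$
\|\wedge^k(1-KA-E)^{-1}-\wedge^kG_{[0,N]}\|\le e^{N\Lambda}\sum_{r\ge1}\binom Nr\epsilon_N^rD_N^{r+1}\le e^{N(\Lambda-\sigma+o(1))}.
$$

This is negligible compared with $\|\wedge^kG_{[0,N]}\|=e^{N(\Lambda+o(1))}$.

For the last claim, choose $\gamma_0$ with $a\|K_{\gamma_0}\|\le1/2$. Then $\|G_I\|\le2e^{\gamma_0|I|}$. Repeat the expansion with $k\gamma_0$ in place of $\Lambda$ and $D_N=(CN)^k$. ∎

## 3. A fast method of LIL type

Let $h$ be small with $1/h\in\mathbb N$, and put $t_j=jh$ and $I_j=(t_{j-1},t_j]$. Sequences are identified with step functions on the cells $I_j$.

The kernel is replaced by an exponential sum of the trapezoidal type studied in [Beylkin & Monzón, 2010]. Put

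$$
\Delta=\frac{8}{\log h^{-p}},\qquad M=\Big\lceil\frac{1+1/\beta}{8}\log^2h^{-p}\Big\rceil,\qquad \xi_l=h^pe^{l\Delta},
$$

$$
\tilde\kappa(t)=\sum_{l=0}^Mw_le^{-\xi_lt},\qquad w_l=\operatorname{diag}\Big(\frac{\sin\pi\alpha_i}{\pi}\,\Delta\,\xi_l^{1-\alpha_i}\Big),
$$

except that the $i$-th entry of $w_0$ is divided by $1-e^{-(1-\alpha_i)\Delta}$.

Given a sequence $F_j$ that vanishes for $j\le0$, let $\Pi F$ on $I_j$ be the polynomial interpolating $F_j,\dots,F_{j-p+1}$. For $p=3$ this is the backward quadratic interpolation of LIL. Define $(K_hF)_j=(\tilde\kappa*\Pi F)(t_j)$. It is evaluated by

$$
(K_hF)_j=\sum_{l=0}^Mw_lZ_{l,j},\qquad Z_{l,j}=e^{-\xi_lh}Z_{l,j-1}+\sum_{r=0}^{p-1}b_{lr}F_{j-r},\qquad Z_{l,0}=0. \tag{5}
$$

Here $b_{lr}=h\int_0^1e^{-\xi_lhu}\mathcal L_r(u)\,du$, and $\mathcal L_r$ is the Lagrange basis for the nodes $0,\dots,p-1$. The operator $K_h$ is extended to $L^2$ by first averaging over the cells.

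**Lemma 3.** *Componentwise, $0<\tilde\kappa\le C\kappa$ on $(0,\infty)$. For $N\ge1$,*

$$
\int_0^N|\kappa-\tilde\kappa|\le Ch^pN^2,\qquad \|K_h\|_{L^2(0,\infty)}\le Ch^{-p},\qquad \|K_h-K\|_{L^2(0,N)}\le Ch^\beta N^2.
$$

*For $\gamma>0$, one has $\int_0^\infty e^{-\gamma t}|\kappa-\tilde\kappa|\le C_\gamma h^p$, and $\|K_h-K\|\le C_\gamma h^\beta$ on $L^2(e^{-2\gamma t}dt)$.*

*Proof.* For one component,

$$
\kappa(t)=\frac{\sin\pi\alpha}{\pi}\int_{\mathbb R}e^{(1-\alpha)u-te^u}du.
$$

By Poisson summation and Stirling's formula, the infinite trapezoidal rule with nodes $\log\xi_l$, $l\in\mathbb Z$, has relative error at most

$$
2\sum_{m\ge1}\frac{|\Gamma(1-\alpha+2\pi im/\Delta)|}{\Gamma(1-\alpha)}\le Ce^{-8/\Delta}=Ch^p .
$$

Deleting the terms $l>M$ costs at most $C\xi_M^{-\alpha}\le Ch^p$ in $L^1$. Replacing $\xi_l$ by $\xi_0$ in the exponentials with $l<0$ produces $w_0$ and costs at most $Ch^pt$ pointwise. Both changes decrease the sum. This proves the kernel bounds. Also $\int\tilde\kappa=\sum w_l/\xi_l\le Ch^{-p}$.

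Write $\Pi F(s)=\sum_jF_j\zeta(s/h-j)$. The function $\zeta$ is bounded, is supported in $[-1,p-1]$, and has integral $1$. On $I_j\times I_i$, the kernel of $K_h$ equals $\int\tilde\kappa(t_{j-i}-hu)\zeta(u)\,du$. The Schur test gives $\|K_h\|\le C\int\tilde\kappa$. It also shows that replacing $\tilde\kappa$ by $\kappa$ in this formula costs $Ch^pN^2$, or $C_\gamma h^p$ in the weighted norm.

Compare the resulting kernel with $\kappa(t-s)$. On $|t-s|\le2(p+1)h$, both have row and column integrals $O(h^\beta)$. Elsewhere they differ by at most $Ch|\kappa'((t-s)/2)|$, whose integral is $O(h^\beta)$. The Schur test finishes the proof. ∎

## 4. The routine `FO_LE_mem` for LEs

The input consists of Jacobian data $A_j$ with $|A_j|\le a$, forming a step function $A_h$. Let $\Xi_j$ be $n\times k$ matrices whose entries are all independent and uniform on the complex unit circle. For $0\le\eta\le h^p$ and $R_0=I$, define

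$$
V_j=B+(K_hA_hV)_j+\eta\,\Xi_jR_{j-1},\qquad R_j^*R_j=R_{j-1}^*R_{j-1}+hV_j^*V_j, \tag{6}
$$

with $R_j$ upper triangular with positive diagonal. The output is

$$
LE_i(t_j)=t_j^{-1}\log(R_j)_{ii}.
$$

The implicit coefficient in (6) is $O(h^\beta)$, so each step is solvable. The diagonal entries of $R_j$ are nondecreasing in $j$, because Schur complements are monotone. The first $i$ columns do not depend on the later ones. The case $k>n$ is allowed.

Equations (5) and (6) are preserved when $B,V,F,Z,R$ are all multiplied on the right by one upper triangular matrix with positive diagonal. Therefore **renormalizing at any chosen times gives exactly the same output**.

> **Algorithm 1.** Start with zero sums and $Z_l=0$. For $j=1,2,\dots$:
>
> 1. Solve $V=B+\sum_lw_lZ_{l,j}+\eta\Xi_j$, using (5) with $F_j=A_jV$.
> 2. Factor $\binom{I}{\sqrt h\,V}=QR$, with $R_{ii}>0$.
> 3. Add $\log R_{ii}$ to the $i$-th sum.
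> 4. Multiply $B$, all $Z_l$ and the last $p-1$ values of $F$ on the right by $R^{-1}$.
>
> Return the sums divided by $t_j$.

For fixed $n,k,p,\beta$, the working memory and the cost per step are $O(M)=O(\log^2(1/h))$.

For the proofs, the random term is written as a linear operator. The map $\iota_jc=(R_{j-1}^{-1}c,VR_{j-1}^{-1}c)$ is an isometry into the histories with norm $\|\cdot\|_{0,t_{j-1}}$. For a given realization, put $\mathcal N(c,v)=\Xi_j\iota_j^*(c,v)$ on $I_j$. Then, on $I_j$,

$$
\mathcal N(c,Vc)=\Xi_jR_{j-1}c,\qquad |\mathcal N(c,v)|\le\sqrt{nk}\,\|(c,v)\|_{0,t_{j-1}}. \tag{7}
$$

### 4.1. Order $p$, uniformly in time

Fix $\gamma>0$ and an integer $\ell\ge1$. Let $H_m$ be the space of histories with norm $\|\cdot\|_{\gamma,m\ell}$. Let $U_m:H_m\to H_{m+1}$ extend a history by solving $v=Bc+KAv$ on the next interval. Let $\mathcal E_m\subset H_m$ consist of the exact histories $(c,\Phi Bc)$.

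The columns of $\Phi B$ are *exponentially separated* if, for some $\gamma$, $\ell$ and $q<1$,

$$
\operatorname{dist}(U_mu,\mathcal E_{m+1})\le q\,\|U_me\| \tag{8}
$$

for all $m\ge1$ and all unit vectors $u\in H_m$, $e\in\mathcal E_m$. This is integral separation in the space of histories: the chosen directions expand faster than all transverse ones.

**Theorem 1.** *Assume (8), and put $\delta=\sup_j|A_j-A(t_j)|$. If $h$ and $\delta$ are small, then for every $0\le\eta\le h^p$, every realization and every grid time $T\ge1$,*

$$
\Big|\sum_{i=1}^kLE_i(T)-\sum_{i=1}^k\chi_i(T)\Big|\le C\Big(h^p+\delta+\frac{h^\beta}{T}\Big).
$$

If (8) also holds for the first $k-1$ columns, subtraction gives the same bound for $LE_k$ alone. The singularity at $t=0$, which lowers the order of LIL on finite intervals, enters only through $h^\beta/T$.

*Proof.* Write $v=\Phi Bc$ and $[c]_t=\|(c,v)\|_{\gamma,t}$.

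*Step 1: comparison of norms.* The $U_m$ are uniformly bounded, and $\|U_mu\|\ge\|u\|$. Apply (8) to an orthonormal sequence of vectors $u$. Their images tend weakly to $0$, so their projections on $\mathcal E_{m+1}$ tend to $0$. Hence

$$
[c]_{m\ell}\le q\,[c]_{(m+1)\ell}\qquad(m\ge1). \tag{9}
$$

For $m\ge2$, the last interval thus carries at least the fraction $1-q^2$ of $[c]_{m\ell}^2$. With the bound on $U_m$, this gives

$$
e^{\gamma m\ell}[c]_{m\ell}\le C\|(c,v)\|_{0,T}\qquad\text{for }(m-1)\ell<T\le m\ell. \tag{10}
$$

Let $\bar v=v(t_j)$ on $I_j$, and put $X_mc=(c,\bar v)\in H_m$. By (3), (9) and (10), $X_mc$ approximates $(c,v)$ with relative error $Ch^\beta$, both in $H_m$ and in $\|\cdot\|_{0,T}$.

*Step 2: stability.* Define $\tilde U_m$ like $U_m$, using the equation $v=Bc+K_hA_hv+\eta\mathcal N(c,v)$. Lemma 3, (7) and a Neumann series give

$$
\|\tilde U_m-U_m\|\le C(h^\beta+\delta).
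$$

They also show that this equation has a uniformly bounded solution operator on each interval. The computed histories $\tilde X_mc=(c,Vc)$ satisfy $\tilde X_{m+1}=\tilde U_m\tilde X_m$.

*Step 3: consistency.* Put $g=Av$. The residual of $\bar v$ in the numerical equation at $t_j$ is

$$
(\kappa-\tilde\kappa)*g+\tilde\kappa*(g-\Pi g)+\tilde\kappa*\Pi\big((A-A_h)v\big)-\eta\mathcal N(c,\bar v),
$$

where $\Pi$ acts on grid values. By Lemma 1, $|g-\Pi g|(s)$ is at most

- $C|c|$ on $[0,ph]$;
- $Ch^\beta|c|$ on $[ph,3]$;
- $Ch^pe^{\gamma s}[c]_{t_j}$ on $[3,t_j]$.

The integral of $\tilde\kappa$ over any interval of length $ph$ is $O(h^\beta)$. By Lemma 3 and (7), the residual is therefore at most $C(h^p+\delta)e^{\gamma t_j}[c]_{t_j}+Ch^\beta|c|$. Step 2 now gives

$$
\|(\tilde U_mX_m-X_{m+1})c\|\le\epsilon_m\|X_{m+1}c\|,\qquad \epsilon_m=C\big(h^p+\delta+h^\beta e^{-\gamma m\ell}\big).
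$$

*Step 4: propagation.* Write inductively $\tilde X_m=(X_m+L_m)J_m$, where $J_m$ is a $k\times k$ matrix and the range of $L_m$ is orthogonal to that of $X_m$. Put $\rho_m=\sup_c\|L_mc\|/\|X_mc\|$. Initially $L_0=0$ and $J_0=I$. Decompose

$$
\tilde U_m(X_m+L_m)=X_{m+1}(I+b_m)+D_m,
$$

with the range of $D_m$ orthogonal to that of $X_{m+1}$. Give $\mathbb C^k$ the norm $\|X_{m+1}c\|$. Steps 1–3 and (8) yield

$$
\|b_m\|\le\epsilon_m+C\rho_m,\qquad \|D_m\|\le\epsilon_m+\big(q+C(h^\beta+\delta)\big)\rho_m .
$$

Set $J_{m+1}=(I+b_m)J_m$ and $L_{m+1}=D_m(I+b_m)^{-1}$. For small $h$ and $\delta$, induction shows that $\rho_m$ stays small and that

$$
\rho_{m+1}\le\tfrac{1+q}{2}\rho_m+2\epsilon_m .
$$

Summing over $m$ gives

$$
\rho_m+\big|\log|\det J_m|\big|\le C\sum_{i<m}\epsilon_i\le C\big(m(h^p+\delta)+h^\beta\big).
$$

Finally, let $(m-1)\ell<T\le m\ell$. By Step 1, $(X_m+L_m)c$ approximates $(c,v)$ in $\|\cdot\|_{0,T}$ with relative error $C(h^\beta+\rho_m)$. The logarithms of the corresponding $k$-volumes thus differ by at most $C(h^\beta+\rho_m)$. In this norm, $T\sum LE_i$ is the log-volume of $(X_m+L_m)J_m$, and $T\sum\chi_i$ is that of the exact histories. Dividing by $T$ proves the theorem. ∎

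### 4.2. Convergence without separation

On a chaotic attractor, (8) may fail, and a computed trajectory does not stay close to the exact one. The next theorem needs neither property.

The data *reproduce $\mu$ within $\delta$* along integer times $T_i\to\infty$ if, for every closed $\Omega\subset\mathcal A$,

$$
\liminf_{i\to\infty}\frac{\#\{0\le m<T_i:\ d(\theta^mA_h,\Omega)\le\delta\}}{T_i}\ge\mu(\Omega)-\delta. \tag{11}
$$

This is closeness of statistics in the sense of Prokhorov.

**Theorem 2.** *Let $\mu$ be any $\theta$-invariant probability on $\mathcal A$. Let $k\ge1$, $\nu>0$ and $\varepsilon>0$. There is $h_0>0$ with the following property. If $h\le h_0$, $\eta=h^p$, and the data reproduce $\mu$ within $h^\nu$ along $T_i$, then almost surely*

$$
\limsup_{i\to\infty}|LE_k(T_i)-\lambda_k(\mu)|\le\varepsilon .
$$

The proof compares the computed volume growth on a window with the largest possible growth. Put

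$$
\Sigma(t_j)=\log\det R_j,\qquad Y_m=\Sigma(m+N)-\Sigma(m)\ge0 .
$$

Let $\mathcal F_m$ be generated by the $\Xi_j$ with $t_j\le m$.

**Lemma 4.** *Let $\eta=h^p$, and let $m\ge0$, $N\ge1$ be integers. With all operators acting on $L^2(m,m+N)$,*

$$
Y_m\le\log\|\wedge^k(1-K_hA_h-\eta\mathcal N_0)^{-1}\|+C\log(N/h), \tag{12}
$$

$$
\mathbb E[Y_m\mid\mathcal F_m]\ge\log\|\wedge^k(1-K_hA_h)^{-1}\|-C\log(N/h), \tag{13}
$$

*where $\mathcal N_0$ is a random causal operator with $\|\mathcal N_0\|\le\sqrt{nkN}$.*

*Proof.* Renormalize at time $m$. The past histories are then orthonormal, and all later $R_j$ have diagonal entries at least $1$. Let $W$ be the restriction of $V$ to the window, so that $e^{2Y_m}=\det(I+W^*W)$.

Let $\Psi$ be the contribution of $B$ and of the memory before time $m$. It is $\mathcal F_m$-measurable, and $\|\Psi\|\le\sqrt N+Ch^{-p}$ by Lemma 3. By (7), the random term equals $\eta(\Psi'+\mathcal N_0W)$, where $\Psi'$ comes from the past and $\|\Psi'\|,\|\mathcal N_0\|\le\sqrt{nkN}$. Thus

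$$
W=(1-K_hA_h-\eta\mathcal N_0)^{-1}(\Psi+\eta\Psi').
$$

The inverse is the identity plus a finite-rank operator, so its min–max singular values are at least $1$. This gives (12).

For (13), let $G$ be the restriction of $(1-K_hA_h)^{-1}$ to the step functions, a space of dimension $D=nN/h$. The operator is the identity on the orthogonal complement. Hence the norm in (13) equals $\|\wedge^rG\|$ for some $r\le k$, and the case $r=0$ is trivial.

Let $e_1,\dots,e_D$ be the normalized coordinate step functions, ordered by time. There are indices $u_1<\dots<u_r$ and a unit $r$-vector $\omega$ such that the alternating form

$$
\Theta(x_1,\dots,x_r)=\langle Gx_1\wedge\dots\wedge Gx_r,\omega\rangle
$$

satisfies $|\Theta(e_{u_1},\dots,e_{u_r})|\ge D^{-r/2}\|\wedge^rG\|$.

Now reveal the random rows one at a time. If $e_u$ is coordinate $i$ on the cell $I_j$, let $z_u$ be row $i$ of $\Xi_j$, and put

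$$
X^{(0)}=\Psi,\qquad X^{(u)}=X^{(u-1)}+\eta\sqrt h\;e_u\,z_uR_{j-1}.
$$

Then $W=GX^{(D)}$. With $s=\#\{i:u_i\le u\}$, and with subscripts denoting columns, define

$$
y_u=\Theta\big(X^{(u)}_1,\dots,X^{(u)}_s,e_{u_{s+1}},\dots,e_{u_r}\big).
$$

Condition on the earlier rows, which determine $X^{(u-1)}$ and $R_{j-1}$. Every column changes by a multiple of the same vector $e_u$, and $\Theta$ is alternating. So $y_u$ is affine in $z_u$. There are two cases.

- If $u\notin\{u_1,\dots,u_r\}$, the constant term of $y_u$ is $y_{u-1}$.
- If $u=u_s$, triangularity shows that the $s$-th entry of $z_u$ occurs in column $s$ and in no earlier column. Its coefficient in $y_u$ is $\eta\sqrt h\,(R_{j-1})_{ss}\,y_{u-1}$.

For independent variables $\zeta_i$ uniform on the unit circle, Jensen's formula gives Mahler's inequality

$$
\mathbb E\log\Big|c_0+\sum_ic_i\zeta_i\Big|\ge\max_{i\ge0}\log|c_i|.
$$

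Applying it at each of the $D$ stages yields

$$
\mathbb E[\log|y_D|\mid\mathcal F_m]\ge\log|y_0|+r\log(\eta\sqrt h).
$$

Since $|y_D|\le\|\wedge^rW\|\le e^{Y_m}$, (13) follows. ∎

*Proof of Theorem 2.* It suffices to approximate $\int\Lambda_k\,d\mu$ by $\Sigma(T_i)/T_i$, and then to subtract the result for $k-1$.

Fix a small $\varepsilon_1$ and a large $L$. Choose disjoint compact sets $\Omega_1,\dots,\Omega_r$ of total measure greater than $1-\varepsilon_1$ such that, on each of them, Lemma 2 holds uniformly and $\Lambda_k$ varies by at most $\varepsilon_1$. Put

$$
\delta=h^\nu,\qquad N=\lceil L\log(1/h)\rceil,\qquad \sigma=\frac{\min(\beta,\nu)}{2L}.
$$

For small $h$, the $\delta$-neighbourhoods of the $\Omega_l$ are disjoint.

Suppose $d(\theta^mA_h,A)\le\delta$ with $A\in\Omega_l$. After translation to $[0,N]$, the operators in (12) and (13) have the form $(1-KA-E)^{-1}$ with $E$ causal. By Lemma 3, for small $h$,

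$$
\|E\|\le CN^2(h^\beta+\delta)\le e^{-\sigma N}.
$$

Lemmas 2 and 4 give

$$
\big|N^{-1}\mathbb E[Y_m\mid\mathcal F_m]-\Lambda_k(A)\big|\le\varepsilon_1+C/L .
$$

For every $m$, the last claim of Lemma 2, applied to $\theta^mA_h$, gives $0\le Y_m\le CN$ with $C$ independent of $L$. By (11), the windows near $\Omega_l$ have lower frequency at least $\mu(\Omega_l)-\delta$. Therefore

$$
\limsup_i\Big|\frac1{NT_i}\sum_{m<T_i}\mathbb E[Y_m\mid\mathcal F_m]-\int\Lambda_k\,d\mu\Big|\le C\Big(\varepsilon_1+\frac1L+r\delta\Big).
$$

Within each residue class modulo $N$, the variables $Y_m-\mathbb E[Y_m\mid\mathcal F_m]$ are bounded martingale differences. Their averages tend to $0$ almost surely. Finally, $\sum_{m<T}Y_m=N\Sigma(T)+O(N^2)$. Choosing $\varepsilon_1$ and $L$ first, and then $h_0$, completes the proof. ∎

The trajectory itself can be computed by (5), as $x_j=x_0+(K_{h'}f(x))_j$, with its own step $h'$. The long-time form of (1) is the equation with lower limit $-\infty$, used for periodic solutions in [Haacker et al., 2025]. Its integrated form is

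$$
x(t)=\int_0^\infty e(s)\,[x+f(x)](t-s)\,ds,\qquad e(s)=\operatorname{diag}\big(s^{\alpha_i-1}E_{\alpha_i,\alpha_i}(-s^{\alpha_i})\big), \tag{14}
$$

where $E_{\alpha,\alpha}$ is the two-parameter Mittag-Leffler function.

**Corollary 1.** *Let $\eta=h^p$.*

*(a) For every bounded trajectory of (1) with statistics $\mu$ along $T_i$, the data $A_j=A(t_j)$ give, almost surely and for every $k$,*

$$
\lim_{h\to0}\ \limsup_{i\to\infty}|LE_k(T_i)-\lambda_k(\mu)|=0 .
$$

*If (8) also holds, then $\sum_{l\le k}\chi_l(T_i)\to\sum_{l\le k}\lambda_l(\mu)$.*

*(b) Suppose that numerical trajectories with steps $h'\to0$ stay in a fixed ball. Along a subsequence, their statistics converge to an invariant measure $\mu$ carried by Jacobians of bounded solutions of (14). If $h\to0$ slowly enough relative to $h'$, the exponents computed from these trajectories converge to $\lambda_k(\mu)$ in the same sense, each along the times defining its statistics.*

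*Proof.* (a) Sampling changes $A$ by at most $ah^\beta$. By the portmanteau theorem, (11) holds with $\delta=h^{\beta/2}$ for small $h$. Apply Theorem 2. For the last claim, combine it with Theorem 1 and let $h\to0$.

(b) The function $y=x_0+\tilde\kappa*\Pi f(x)$ interpolates the numerical trajectory. Since $\tilde\kappa$ decreases and is at most $C\kappa$, the functions $y$ are uniformly Hölder and bounded. So $Df(y)\in\mathcal A$ for a fixed $a$, and compactness gives statistics $\mu_{h'}\to\mu$ along a subsequence. Take $h\to0$ no smaller than the Prokhorov distance between $\mu_{h'}$ and $\mu$. Then (11) holds with $\delta=h^{\beta/2}$, and Theorem 2 applies.

It remains to identify the support of $\mu$. A completely monotone kernel has a nonnegative resolvent of mass at most $1$ [Gripenberg et al., 1990, Ch. 5]. Let $\tilde e+\tilde\kappa*\tilde e=\tilde\kappa$. Then

$$
y-x_0=\tilde e*\big(y-x_0+\Pi f(x)\big),\qquad \Pi f(x)=f(y)+O(h'^\beta)\quad(t\ge1).
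$$

By Lemma 3, the Laplace transforms of the entries of $\tilde e$ tend to $1/(1+s^{\alpha_i})$. These entries therefore converge weakly to the probability densities in (14). Hence every locally uniform limit of translates $y(m+\cdot)$, with $m\to\infty$ and $h'\to0$, solves (14). By the Arzelà–Ascoli theorem, every point of the support of $\mu$ is the Jacobian of such a limit. ∎

### 4.3. Examples

If the trajectory tends to an equilibrium with Jacobian $J$, then $\mu$ is the point mass at $J$. The positive $\lambda_k$ are then the real parts of the zeros of

$$
\det\big(\operatorname{diag}(s^{\alpha_i})-J\big),\qquad \operatorname{Re}s>0, \tag{15}
$$

counted with multiplicity.

Indeed, choose $\gamma>0$ with no zero on $\operatorname{Re}s=\gamma$. By the Paley–Wiener theorem, $e^{-\gamma t}v\in L^2$ exactly when $\hat v=(I-\operatorname{diag}(s^{-\alpha_i})J)^{-1}\hat\psi$ has no pole in $\operatorname{Re}s>\gamma$. By the local Smith form, this imposes one independent condition on $\psi$ for each zero, with multiplicity. The claim follows from Proposition 1(3).

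At an equilibrium, `FO_LE` with exact integration iterates the fixed matrix $\Phi(\tau)$, where $\tau=h_{\rm norm}$. For a common order $\alpha$, each eigenvalue $z$ of $J$ gives the output

$$
\frac{\log|E_\alpha(z\tau^\alpha)|}{\tau}=\frac{\operatorname{Re}z}{\Gamma(1+\alpha)}\,\tau^{\alpha-1}+O(\tau^{2\alpha-1}); \tag{16}
$$

compare [Khalid, 2026] for the scalar case. This is consistent with the sensitivity to $h_{\rm norm}$ observed in [Danca, 2026], where $\tau=0.2$ is recommended.

**1) The Rabinovich–Fabrikant system.** With the parameters of [Danca, 2026], the Jacobian at the origin has eigenvalues $0.2$ and $-1\pm i$. For $\alpha=1/2$, (15) gives the spectrum $(0.04,0,0,\dots)$. Since $E_{1/2}(w)\ge1+2w/\sqrt\pi$ for $w\ge0$, the value (16) exceeds $0.47$ at $\tau=0.2$.

Condition (8) holds here with $k=1$, $B=(0,0,1)^T$ and $\gamma=0.02$. To see this, note that the continuation of a unit history solves (2) with a forcing of bounded weighted norm. Subtracting a bounded multiple of $\Phi B$ removes the pole at $0.04$. By Plancherel's theorem, the left side of (8) is then bounded independently of $m$ and $\ell$. On the other hand, $\Phi(t)B\sim2e^{0.04t}B$, so $\|U_me\|\ge C^{-1}e^{0.02\ell}$. Thus (8) holds for large $\ell$, and Theorem 1 gives $\limsup_T|LE_1(T)-0.04|\le Ch^p$.

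For the orders $(0.6,0.8,0.7)$, [Danca, 2026] finds a trajectory tending to an equilibrium at which (15) has no zeros, and reports three negative exponents. The spectrum of such a trajectory is identically zero, in agreement with Remark 1.

**2) A stable system reported as unstable.** Take $\alpha=1/2$ and

$$
J=\begin{pmatrix}0.1&-0.2\\0.2&0.1\end{pmatrix}.
$$

Since $|\arg z|>\pi/4$, the linear system is asymptotically stable and all $\lambda_k=0$. For $\tau=0.2$, the number $w=z\sqrt\tau$ has modulus $0.1$, and

$$
\operatorname{Re}E_{1/2}(w)\ge1+\frac{2\operatorname{Re}w}{\sqrt\pi}-\sum_{m\ge2}10^{-m}>1.039 .
$$

So (16) gives two exponents larger than $0.19$. By Corollary 1(a), the outputs of Algorithm 1 tend to $0$.

**3) More positive exponents than equations.** Take the orders $(1/3,2/3)$ and

$$
J=\begin{pmatrix}6&-6\\10&-11\end{pmatrix}.
$$

With $z=s^{1/3}$, (15) equals $(z-1)(z-2)(z-3)$. This planar system has the spectrum $(27,8,1,0,\dots)$. No method that follows only the two columns of $\Phi$ can find all three positive exponents. Algorithm 1 with $k=3$ and $\eta=h^p$ does, by Theorem 2. The random term therefore cannot be removed from that theorem.

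### 4.4. Selection of the numerical parameters

No value of $h_{\rm norm}$ has to be chosen. Once $p$ is fixed, the step $h$ determines the exponential sum and the amplitude $\eta=h^p$, independently of $T$. The number $k$ should be increased until the last exponent is negligible, which eventually happens because $\lambda_k\to0$. In Theorem 1, the initial error $h^\beta/T$ falls below $h^p$ once $T\ge h^{\beta-p}$.

## Conclusion

Orthonormalizing histories gives an algorithm for the LEs of the Caputo problem with its original lower limit, at a cost linear in the final time. It has any prescribed order under exponential separation, and it converges to every exponent without separation.

Two limitations remain. Theorem 2 gives no rate. Also, Corollary 1(b) shows that the computed exponents approach those of an invariant measure of the exact long-time equation, but it does not determine which measure a discretized chaotic trajectory selects.

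## Appendix A. `FO_LE_mem` code

The listing transcribes Algorithm 1 for $p=3$ and $\eta=h^3$. It has not been executed.

```matlab
function LE = FO_LE_mem(A,q,h,B)
% A(:,:,j): Jacobian at t = j*h;  q: orders;  B: e.g. eye(n,k)
[n,k] = size(B); q = q(:); ep = h^3; d = 8/log(1/ep);
M  = ceil((1+1/min(q))*log(1/ep)/d);
xi = ep*exp(d*(0:M));
w  = (d*sin(pi*q)/pi).*(xi.^(1-q));
w(:,1) = w(:,1)./(1-exp(-(1-q)*d));
y  = h*xi(:);
mo = [gammainc(y,1)./y, gammainc(y,2)./y.^2, 2*gammainc(y,3)./y.^3];
b  = kron(h*mo*[1 0 0; -1.5 2 -0.5; 0.5 -1 0.5], ones(n,1));
e  = kron(exp(-y), ones(n,1));
W  = repmat(eye(n),1,M+1).*(w(:).');
w0 = diag(W*b(:,1));
Z  = zeros(n*(M+1),k); F1 = zeros(n,k); F2 = F1; s = zeros(k,1);
up = @(F) repmat(F,M+1,1);
for j = 1:size(A,3)
    Z = e.*Z + b(:,2).*up(F1) + b(:,3).*up(F2);
    V = (eye(n)-w0*A(:,:,j))\(B + W*Z + ep*exp(2i*pi*rand(n,k)));
    F = A(:,:,j)*V;
    [~,R] = qr([eye(k); sqrt(h)*V],0);
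    R = diag(1./sign(diag(R)))*R;
    s = s + log(abs(diag(R)));
    Z = (Z + b(:,1).*up(F))/R;  B = B/R;  F2 = F1/R;  F1 = F/R;
end
LE = s/(h*size(A,3));
end
```
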